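# The higher-codimensional Swiss-Cheese operad is not formal: a finite rational model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Idrissi's *Formality of a higher-codimensional Swiss-Cheese operad* states that the operad $\mathsf{CD}_{mn}$ is formal over $\mathbb R$ for $n-2\ge m\ge1$. We show that it is not formal for any $1\le m<n$, over any field, and we locate the error in the proof. We then determine the actual homotopy type, in the same range and over $\mathbb Q$. It is modelled by an explicit Hopf cooperad of dimension $2^l(k+l)!$ in arity $(k,l)$. The model extends to all flags of subspaces with successive codimensions at least two. For $m\ge2$ we deduce that rational formality does hold once one kind of composition is omitted.

## 1. Results

### 1.1 Previous work and non-formality

Let $1\le m<n$. The operad $\mathsf{CD}_{mn}$ has two colours, *terrestrial* and *aerial*. Its operations with aerial output form the little $n$-disks operad. The space $\mathsf{CD}_{mn}(k,l)$ of operations with terrestrial output consists of configurations of $k$ little disks centred on $\mathbb R^m$ and $l$ little disks disjoint from $\mathbb R^m$. Dropping the last condition gives the extended Swiss-Cheese operad $\mathsf{ESC}_{mn}$.

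The closest results in the literature are these.

* The little disks operads are formal over $\mathbb R$ (Kontsevich, Lambrechts–Volić [LV]), over $\mathbb Q$ (Fresse–Willwacher [FW]), and equivariantly (Boavida de Brito–Cirici–Horel [BCH]).
* $\mathsf{ESC}_{mn}$ is rationally formal for $n-m\ge2$ (Willwacher [W]).
* In codimension one, the Swiss-Cheese operad is not formal (Livernet [Li]), nor is Voronov's variant (Idrissi–Vieira [IV]).
* Idrissi's main theorem [I] asserts that $\mathsf{CD}_{mn}$ is formal over $\mathbb R$ for $n-m\ge2$. I know of no later strengthening or correction.

The last statement is false in every case it covers.

**Theorem A.** *For all $1\le m<n$ and every field $\Bbbk$, the dg operad $C_*(\mathsf{CD}_{mn};\Bbbk)$ is not formal. Nor is $\mathsf{CD}_{mn}$ formal in the sense of [I] or of §1.2. The obstruction involves only operations with one or two inputs.*

Theorems B and C below replace it. Their proofs use no result of [I].

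### 1.2 Flags, trees and models

Fix $\mathbf m=(1\le m_0<\dots<m_r=n)$. Put $d_0=m_0$ and $d_q=m_q-m_{q-1}$, and write $x=(x^0,\dots,x^r)\in\prod_q\mathbb R^{d_q}=\mathbb R^n$.

We define two operads with colours $0,\dots,r$. Take an output colour $c$ and a finite set $I$ of inputs with colours $\ell:I\to\{c,\dots,r\}$. Put $M=\{i:\ell(i)>c\}$.

* An operation of $\mathsf{ESC}_{\mathbf m}$ is a configuration of little $n$-disks in which disk $i$ is centred on $\mathbb R^{m_{\ell(i)}}$.
* It lies in $\mathsf{CD}_{\mathbf m}$ if each disk $s\in M$ is disjoint from $\mathbb R^{m_{\ell(s)-1}}$.

Nullary operations are included. For $\mathbf m=(m,n)$ we recover §1.1, with $0$ terrestrial and $1$ aerial.

A *tree* $\tau$ has a finite edge set $E(\tau)$, a root edge $o$, and a colouring $\ell$ of its edges that is non-decreasing away from the root. We write $e\le g$ if $g$ lies above $e$, and ${\uparrow}e=\{g:g\ge e\}$. We write $p(e)$ for the edge just below $e$. *Siblings* are distinct inputs of one vertex. Put $M(\tau)=\{s\ne o:\ell(s)>\ell(p(s))\}$.

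Morphisms $\phi:\sigma\to\tau$ are the colour-preserving morphisms of the dendroidal category. They preserve order and incomparability of edges, so the following notation makes sense.

* For siblings $i,j$ of $\sigma$, let $\hat\imath\le\phi(i)$ and $\hat\jmath\le\phi(j)$ be the unique pair of siblings of $\tau$ below their images.
* For $s\in M(\sigma)$, let $\bar s\in M(\tau)$ be the lowest edge $\le\phi(s)$ of colour $\ell(s)$.

An operad $P$ gives a contravariant functor $P(\tau)=\prod_vP(v)$ on trees, where $v$ runs over the vertices. A Hopf cooperad $G$, that is, a cooperad in cdgas, gives a covariant functor $G(\tau)=\bigotimes_vG(v)$. Let $\mathcal A$ denote Sullivan's rational forms. We call $G$ a *model* of $P$ if $G(-)$ and $\mathcal A(P(-))$ are joined by a zigzag of natural quasi-isomorphisms. We call $P$ *formal* if its cohomology is a model, as in [BCH]. As in [W], cdgas are $\mathbb Z$-graded.

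### 1.3 The model

For $\ell:I\to\{0,\dots,r\}$, let $Z(\ell)$ be the space of configurations of distinct points $x_i\in\mathbb R^{m_{\ell(i)}}$, and let $R(\ell)=H^*(Z(\ell);\mathbb Q)$. If $\ell(i),\ell(j)\le q$, let $\omega^q_{ij}$ be the pullback along $x_j-x_i$ of the standard generator of $H^{m_q-1}(\mathbb R^{m_q}\setminus0)$. For $m_q=1$ we take this generator to be the function $\frac12\operatorname{sign}$.

Order $I$ so that $\ell$ is non-decreasing. The Fadell–Neuwirth fibrations and the Leray–Hirsch theorem show that $R(\ell)$ has the basis
$$\prod_{j\in I}b_j,\qquad b_j\in\{1\}\cup\{\omega^{\ell(j)}_{ij}:i<j\}.\tag{1}$$
For each $q$ we have the Arnold–Cohen relations
$$\omega^q_{ji}=(-1)^{m_q}\omega^q_{ij},\qquad(\omega^q_{ij})^2=0,\qquad \omega^q_{ij}\omega^q_{jk}+\omega^q_{jk}\omega^q_{ki}+\omega^q_{ki}\omega^q_{ij}=0.$$
Also $\omega^q_{ij}=0$ if $\ell(i),\ell(j)<q$. These relations reduce any monomial to the basis (1), so they present $R(\ell)$. The one exception is $m_0=1$, where the $\omega^0_{ij}$ instead generate the algebra of functions on the linear orders of $\ell^{-1}(0)$.

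For $S\subset M$, let $\ell_S$ be obtained from $\ell$ by subtracting $1$ on $S$. Take graded commuting symbols $\eta_s$, $s\in M$, with $|\eta_s|=d_{\ell(s)}-1$ and $\eta_s^2=0$. Put $\eta_S=\prod_{s\in S}\eta_s$ and
$$G_{\mathbf m}(I,\ell;c)=\bigoplus_{S\subset M}\eta_S\,R(\ell_S).$$
This space has dimension $2^{|M|}\,|I|!$. It carries the following structure, with the Koszul sign rule throughout.

**Product.** Multiply the $\eta$'s, and multiply the coefficients after restricting them to $Z(\ell_{S\cup S'})$.

**Differential.** It is $\partial=\sum_{s\in M}\partial_s$. For $s\notin S$, $q=\ell(s)$, $\xi\in\eta_SR(\ell_S)$ and $\ell_S(i)<q$, set
$$\partial_s\xi=0,\qquad\partial_s(\eta_s\xi)=0,\qquad\partial_s(\eta_s\,\omega^{q-1}_{is}\,\xi)=\omega^q_{is}\,\xi.\tag{2}$$
These formulas determine $\partial_s$: apply (1) to $\ell_{S\cup\{s\}}$, with $s$ last among the points of level $q-1$.

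**Cocomposition.** Let $\phi:\sigma\to\tau$ be a morphism with $\sigma$ a corolla. It kills $\eta_SR(\ell_S)$ if $s\mapsto\bar s$ is not injective on $S$. Otherwise it acts on monomials by the substitution
$$\eta_s\mapsto\eta_{\bar s},\qquad\omega^q_{ij}\mapsto\omega^q_{\hat\imath\hat\jmath}.\tag{3}$$

**Theorem B.** *Suppose $d_q\ge2$ for all $q\ge1$. These formulas define a Hopf cooperad $G_{\mathbf m}$, and it is a model of $\mathsf{CD}_{\mathbf m}$ over $\mathbb Q$. The inclusion of the summands with $S=\varnothing$ models the map $\mathsf{CD}_{\mathbf m}\to\mathsf{ESC}_{\mathbf m}$.*

For $\mathbf m=(m,n)$, write $a=\omega^0$ and $\omega=\omega^1$. In arities $(1,1)$ and $(0,2)$, the only nonzero differentials of basis elements are
$$\partial(\eta_va_{uv})=\omega_{uv},\qquad\partial(\eta_1\eta_2a_{12})=\pm(\eta_1-\eta_2)\omega_{12}.\tag{4}$$

Call a two-coloured tree *tame* if no terrestrial edge has both a terrestrial sibling and an aerial edge above it.

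**Theorem C.** *For $n-2\ge m\ge2$, the functor $\mathcal A(\mathsf{CD}_{mn}(-))$ is formal over $\mathbb Q$ on the full subcategory of tame trees.*

Tame trees encode every composition except one kind: inserting an operation with an aerial input into one of two or more terrestrial inputs. The obstruction in Theorem A comes from the smallest such composition.

**Sources of ideas.** Section 2 adapts Livernet's Massey product [Li], using the sphere linking $\mathbb R^m$ in place of a point. Obtaining weights from a product decomposition of Euclidean space is an idea of Boavida de Brito and Horel [BH]. The passage from weights to a Gysin complex follows Deligne's décalage [D] and Morgan [M]; compare [BCH, §1].

## 2. Proof of Theorem A

Consider a commutative square of chain complexes $C_0\xrightarrow{f_i}C_i\xrightarrow{g_i}C_3$, $i=1,2$. Suppose a cycle $z\in C_0$ satisfies $f_iz=\partial b_i$ for both $i$. Define
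$$\langle z\rangle=[g_1b_1-g_2b_2]\in H(C_3)/(\operatorname{im}g_{1*}+\operatorname{im}g_{2*}).$$
This depends only on the class $[z]$. It is natural for maps of squares, and it vanishes if all differentials are zero. So it vanishes in any square joined to its homology by quasi-isomorphisms.

Put $P=\mathsf{CD}_{mn}$ and $d=n-m$. We use the chains on the square of spaces
$$\Sigma_0=P(2,0)\times P(0,1)^2,\qquad\Sigma_1=\Sigma_2=P(1,1)\times P(0,1),\qquad\Sigma_3=P(0,2).$$
Here $f_1(p,q_1,q_2)=(p\circ_1q_1,q_2)$ and $f_2(p,q_1,q_2)=(p\circ_2q_2,q_1)$. The maps $g_i$ perform the remaining composition, with the disk of $q_i$ labelled $i$.

Each notion of formality in the theorem would make this square formal.

* For dg operads, use the Eilenberg–Zilber map and the Künneth theorem.
* For §1.2, the square consists of a tree and its inner faces, and $\mathcal A$ is naturally quasi-isomorphic to singular cochains.
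* The notion in [I] uses piecewise semi-algebraic forms on a compactified operad that is weakly equivalent to $P$ [I, §2.2]. These forms are naturally quasi-isomorphic to real Sullivan forms [HLTV, Theorem 6.1].

It therefore suffices to find a nonzero bracket.

**The cycle.** For $u\in S^{m-1}$, let $\lambda(u)\in P(2,0)$ have centres $(u/2,0)$, $(-u/2,0)$ and radii $1/4$. For $v\in S^{d-1}$, let $\delta(v)\in P(0,1)$ have centre $(0,v/2)$ and radius $1/4$. Fix $e\in S^{d-1}$. Let $z$ be the image of $[S^{m-1}]\times[S^{d-1}]$ under
$$(u,v)\mapsto(\lambda(u),\delta(v),\delta(e)).$$
Here $[S^{k-1}]=\partial[D^k]$, also for $k=1$.

**The bounding chains.** For $u\in D^m$ put $h=\frac12-\frac38|u|^2\in[\frac18,\frac12]$. Define $\alpha(u,v)\in P(1,1)$ as follows:

* the aerial disk has centre $(u/2,hv)$ and radius $1/16$;
* the terrestrial disk has centre $(-u/2,0)$ and radius $1/4$.

Both disks lie in the unit disk, and the first misses $\mathbb R^m$. They are disjoint, since the distance between their centres is $\sqrt{|u|^2+h^2}\ge\frac12$. For $|u|=1$ we have
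$$\alpha(u,v)=\lambda(u)\circ_1\delta(v),\qquad\alpha(-u,e)=\lambda(u)\circ_2\delta(e).$$
So we may take $b_1$ and $b_2$ to be the images of $[D^m]\times[S^{d-1}]$ under $(\alpha(u,v),\delta(e))$ and $(\alpha(-u,e),\delta(v))$.

**Evaluation.** Let $\Theta:P(0,2)\to S^{n-1}$ be the direction of the difference $x_1-x_2$ of the centres. Let $\omega$ be the pullback along $\Theta$ of the generator of $H^{n-1}(S^{n-1})$. The cycle $g_1b_1-g_2b_2$ is a map from $S^m\times S^{d-1}$, viewed as the double of $D^m\times S^{d-1}$. On its two halves, $x_1-x_2$ equals
$$(u,\;hv-e/8)\qquad\text{and}\qquad(u,\;v/8-he).$$
The direction $(0,e)$ requires $u=0$, and hence $h=\frac12$. On the first half it is attained only at $v=e$, where the map to the sphere is a local diffeomorphism. On the second half it is not attained. Thus the degree is $\pm1$:
$$\omega(g_1b_1-g_2b_2)=\pm1.$$

**Indeterminacy.** We claim that each $\Theta g_i$ is null-homotopic. Let $x$ and $t$ be the aerial and terrestrial centres of the $P(1,1)$ factor, and let $y$ be the centre of the inserted disk. Moving $y$ to $t$ inside the terrestrial disk deforms $x-y$ to $x-t$. The $\mathbb R^d$-component of $x-t$ is nonzero. So we can move its $\mathbb R^m$-component linearly to a fixed nonzero vector, and then shrink the $\mathbb R^d$-component to zero.

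Hence $\omega$ vanishes on $\operatorname{im}g_{1*}+\operatorname{im}g_{2*}$, and $\langle z\rangle\ne0$ over every field. ∎

For a flag with $r\ge1$, the colours $0,1$ span a copy of $\mathsf{CD}_{m_0m_1}$. Together with [FW], this shows that $\mathsf{CD}_{\mathbf m}$ is rationally formal if and only if $r=0$. Theorem A also gives a negative answer to the question in [I, §3.1] of whether the inclusion $\mathsf{CD}_{mn}\subset\mathsf{ESC}_{mn}$ is formal.

**Where the proof in [I] fails.** The last lemma of [I, §5.2] states that a map $\pi$ from graphs to cohomology commutes with cocomposition. The verification is omitted there, and the statement is false.

Take $m\ge2$. Consider the graph with one internal terrestrial vertex, joined by a dashed edge to an external terrestrial vertex $u$ and by a full edge to an external aerial vertex $v$. By definition $\pi$ kills this graph. Now cocompose it into arities $(2,0)$ and $(0,1)$. In one term, the internal vertex and the full edge go with $v$. In the notation of [I], $\pi\otimes\pi$ sends this term to $\pm\tilde\omega_{u*}\otimes\eta_v\neq0$. Every other term has a full edge with only terrestrial endpoints and is killed. The element $\eta_va_{uv}$ of (4) plays the role of this graph in our model.

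## 3. Clusters of points

This section expresses the formality of the little disks operads in terms of open subsets of $(\mathbb R^k)^E$. Cohomology is now rational, and all colimits over $\varepsilon$ are taken as $\varepsilon\to0$. Two nested families of sets are *interleaved* if every member of each contains a member of the other.

**Lemma 1.** *Let $\kappa_t$ be a continuous action of the monoid $(0,1]$ on a space $Y$. Let $\rho:Y\to[0,\infty)$ be upper semicontinuous, with $\rho\circ\kappa_t\le t\rho$.*

1. *If $X\subset Y$ is $\kappa$-stable and contains some set $\{\rho<\varepsilon\}$, then $X\to Y$ is a weak equivalence.*
2. *If subsets $W_\varepsilon\subset Y$ are interleaved with the sets $\{\rho<\varepsilon\}$, then $H^*(Y)\cong\operatorname{colim}H^*(W_\varepsilon)$.*

*Proof.* The function $\rho$ is bounded on compact sets. So $\kappa_t$ compresses every map $(D^j,S^{j-1})\to(Y,X)$ into $X$. This proves part 1. Part 2 follows from part 1 applied to the sets $\{\rho<\varepsilon\}$. ∎

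A *hierarchy* on a nonempty finite set $E$ is a family $T$ of nonempty subsets such that $E\in T$, any two members are nested or disjoint, and the minimal members cover $E$. Each non-minimal member $A$ is then partitioned by its set $\operatorname{ch}A$ of children. The hierarchies form a poset $\mathcal T(E)$ under inclusion.

For $f:E'\to E$, the nonempty preimages of members of $T$ form a hierarchy $f^*T$. A *morphism* $(E',T')\to(E,T)$ is a map $f$ with $T'\subset f^*T$. We say that $T$ *separates* two nonempty subsets if they lie in disjoint members of $T$.

Let $x\in(\mathbb R^k)^E$ and $0<\varepsilon\le\frac12$. Define $T_\varepsilon(x)$ to consist of $E$ and all nonempty proper subsets $A$ with
$$\operatorname{diam}x(A)<\varepsilon\operatorname{dist}(x(A),x(E\setminus A)).$$
This is a hierarchy. Its minimal members are the fibres of $x$. If two members overlapped without being nested, then points $i\in A\cap B$, $a\in A\setminus B$, $b\in B\setminus A$ would satisfy $|x_i-x_a|<\varepsilon|x_i-x_b|<\varepsilon^2|x_i-x_a|$, which is impossible.

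The open sets
$$U_{T,\varepsilon}=\{x:T\subset T_\varepsilon(x)\}$$
are contravariantly functorial in $(E,T)$, by $x\mapsto x\circ f$.

**Lemma 2.** *Put $\gamma=(\operatorname{diam}x(A)+\operatorname{diam}x(B))/\operatorname{dist}(x(A),x(B))$, with $\gamma=\infty$ if the denominator vanishes. If $T_\varepsilon(x)$ separates $A$ and $B$, then $\gamma<2\varepsilon$. If $\gamma<(\varepsilon/4)^{|E|+1}$, then $T_\varepsilon(x)$ separates $A$ and $B$.*

*Proof.* The first claim is immediate. For the second, put $\beta=\varepsilon/4$ and $D=\operatorname{dist}(x(A),x(B))$, and fix $a\in A$. By pigeonhole, there is $1\le j\le|E|$ such that no distance $|x_i-x_a|$ lies in $(\beta^{j+1}D,\beta^jD]$. The set $\{i:|x_i-x_a|\le\beta^{j+1}D\}$ contains $A$. It belongs to $T_\varepsilon(x)$ because $2\beta<\varepsilon(1-\beta)$. Do the same for $B$. The two sets are disjoint because $2\beta^2<1$. ∎

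Let $\mathsf{FM}_k$ be the Fulton–MacPherson operad [LV, Chapter 5]. Its arities $0$ and $1$ are points. We use the following form of rational formality.

**Theorem** ([FW, Theorem B and the surrounding discussion]). *For $k\ge2$ there is a Hopf cooperad $C_k$ with $C_k(0)=C_k(1)=\mathbb Q$ and a quasi-isomorphism $C_k\to H^*(\mathsf{FM}_k)$. There is also an operad map from $\mathsf{FM}_k$ to the Sullivan realization of $C_k$, which identifies the rational cohomology of both operads with $H^*(C_k)$.*

For $k=1$ we use instead that $\mathsf{FM}_1\to\pi_0\mathsf{FM}_1$ is a weak equivalence.

Let $O$ be an operad in a category with finite products, with $O(0)$ and $O(1)$ terminal. This includes $C_k$, viewed in the opposite category of cdgas. Put
$$O(T)=\prod_{A\in T\text{ non-minimal}}O(\operatorname{ch}A).$$
Call a tuple in $E$ *generic* if its entries lie in distinct minimal members of $T$. Let $Q_O(T)$ be the product of one copy of $O(j)$ for each generic $j$-tuple. Composing fully and then forgetting inputs gives a map $v:O(T)\to Q_O(T)$.

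Choosing a representative of each child of each $A$ gives a projection $\operatorname{pr}:Q_O(T)\to O(T)$. Since $O(0)$ and $O(1)$ are terminal, $\operatorname{pr}\circ v=\mathrm{id}$ for every such choice.

A morphism $(E',T')\to(E,T)$ preserves generic tuples, so it gives a projection $Q_O(T)\to Q_O(T')$. By operadic associativity, this carries $O(T)$ into $O(T')$. Thus $O(T)$ is a contravariant functor of $(E,T)$, naturally in $O$.

**Proposition 3.** *The functors $\operatorname{colim}\mathcal A(U_{T,\varepsilon})$ and $H^*(\mathsf{FM}_k(T))$ of $(E,T)$ are joined by natural quasi-isomorphisms. The same holds for finite products of such spaces, with varying $k$.*

*Proof.* Write $Q=Q_{\mathsf{FM}_k}(T)$. Restricting $x$ to generic tuples gives a natural map $u:U_{T,\varepsilon}\to Q$. Order $E$, and represent each member $A$ by its least element $\mu A$.

Points of $\mathsf{FM}_k(j)$ are determined by directions and ratios of distances. Suppose $x\in U_{T,\varepsilon}$, and let $a,b$ lie in distinct children $B,B'$ of a member of $T$. Then $x_a-x_b$ agrees with $x_{\mu B}-x_{\mu B'}$ up to relative error $2\varepsilon$. Distances within $B$ or $B'$ are less than $\varepsilon|x_a-x_b|$. In the limit, these are the formulas defining composition in $\mathsf{FM}_k$. So the distance from $u(x)$ to $v(\operatorname{pr}u(x))$ tends to zero uniformly with $\varepsilon$.

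Letting $N$ run over the neighbourhoods of $\mathsf{FM}_k(T)$ in $Q$, we therefore have natural maps
$$\mathcal A(\mathsf{FM}_k(T))\xleftarrow{v^*}\operatorname{colim}_N\mathcal A(N)\xrightarrow{u^*}\operatorname{colim}\mathcal A(U_{T,\varepsilon}).$$
The map $v^*$ is a quasi-isomorphism because compact semi-algebraic pairs are triangulable. For $u^*$, it then suffices to show that $\operatorname{pr}\circ u$ induces an isomorphism on cohomology in the colimit.

Let $Y$ be the set of $x$ with $x_{\mu B}\ne x_{\mu B'}$ for all distinct children $B,B'$ of a member. Use as linear coordinates $x_{\mu E}$ and the following vectors, said to *belong to* $A$:

* for non-minimal $A$, the vectors $x_{\mu B}-x_{\mu A}$ with $B\in\operatorname{ch}A$ and $\mu B\neq\mu A$;
* for minimal $A$, the vectors $x_i-x_{\mu A}$ with $i\in A\setminus\{\mu A\}$.

These coordinates show that $\operatorname{pr}\circ u$ extends to a homotopy equivalence $Y\to\mathsf{FM}_k(T)$.

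Let $\kappa_t$ multiply the vectors belonging to $A$ by $t^{\operatorname{depth}A}$. Let $\nu_B$ be the sum of the norms of the vectors belonging to members contained in $B$. Put $\rho=\max_{B,B'}\nu_B/|x_{\mu B}-x_{\mu B'}|$, over the same pairs $B,B'$. Since $\operatorname{diam}x(B)\le\nu_B\le|E|\operatorname{diam}x(B)$, the sets $U_{T,\varepsilon}$ and $\{\rho<\varepsilon\}$ are interleaved. Lemma 1 gives the required isomorphism.

Finally, the formality theorem above joins $\mathcal A(\mathsf{FM}_k(T))$ naturally to its cohomology. For the last assertion, take products throughout. ∎

## 4. A model with weights

### 4.1 Replacing disks by their centres

Fix a tree $\tau$ with edge set $E$. Let $E_q$ be the quotient of $E$ that identifies all edges of colour $<q$, and put
$$L(\tau)=\prod_q(\mathbb R^{d_q})^{E_q}\subset(\mathbb R^n)^E.$$
Linear coordinates on $L(\tau)$ are $x_o\in\mathbb R^n$ and $y_e=x_e-x_{p(e)}\in\mathbb R^{m_{\ell(e)}}$ for $e\ne o$. For $S\subset M=M(\tau)$, define open sets $X_S\subset Y_S\subset L(\tau)$.

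* In $Y_S$, we require $y_e\ne y_f$ for siblings $e,f$, and $y_s^{\ell(s)}\ne0$ for $s\in S$.
* In $X_S$, the convex hulls of $x({\uparrow}e)$ and $x({\uparrow}f)$ must be disjoint for siblings $e,f$. For $s\in S$, the convex hull of $x^{\ell(s)}({\uparrow}s)$ must not contain $x_o^{\ell(s)}$.

A morphism $\phi:\sigma\to\tau$ acts by $x\mapsto x\circ\phi$. This sends $X_\varnothing(\tau)$ to $X_\varnothing(\sigma)$ and $X_{\{\bar s\}}(\tau)$ to $X_{\{s\}}(\sigma)$. The spaces $Y_S$ are not functorial, but they are products of $\mathbb R^n$ with one configuration space for each vertex.

Let $P_S\subset\prod_q\mathcal T(E_q)$ be the upward closed set of tuples $\mathbf T=(T_q)$ such that:

* for each pair of siblings $e,f$, some $T_q$ separates the images of ${\uparrow}e$ and ${\uparrow}f$;
* for each $s\in S$, the hierarchy $T_{\ell(s)}$ separates the images of ${\uparrow}s$ and $\{o\}$.

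Under pullback of hierarchies, these posets have the same functoriality as the $X_S$. Put
$$U_{\mathbf T,\varepsilon}=\prod_qU_{T_q,\varepsilon},\qquad W_{S,\varepsilon}=\bigcup_{\mathbf T\in P_S}U_{\mathbf T,\varepsilon}.$$
Sets with $\gamma<1$ have disjoint convex hulls, so $W_{S,\varepsilon}\subset X_S$ by Lemma 2.

**Lemma 4.** *The inclusion $X_S\subset Y_S$ is a weak equivalence, and $H^*(X_S)\cong\operatorname{colim}H^*(W_{S,\varepsilon})$. The map $X_M(\tau)\to X_\varnothing(\tau)$ is naturally weakly equivalent to $\mathsf{CD}_{\mathbf m}(\tau)\to\mathsf{ESC}_{\mathbf m}(\tau)$.*

*Proof.* Let $\kappa_t$ multiply $y_e$ by $t^{\operatorname{ht}e}$, where $\operatorname{ht}e$ is the height above the root. Put $\nu_e^q=\sum_{g>e}|y_g^q|$. Define $\rho$ on $Y_S$ as the maximum of $0$ and the numbers
$$\min_q\frac{\nu_e^q+\nu_f^q}{|y_e^q-y_f^q|}\quad(e,f\text{ siblings}),\qquad\frac{\nu_s^{\ell(s)}}{|y_s^{\ell(s)}|}\quad(s\in S).$$
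A fraction with zero denominator is $\infty$. Then $\rho$ is finite and upper semicontinuous, and $\rho\circ\kappa_t\le t\rho$.

Each fraction $\varrho$ is comparable to the corresponding $\gamma$ of Lemma 2. Indeed $\varrho\le|E|\gamma$, and $\gamma\le\varrho/(1-\varrho)$ if $\varrho<1$. Hence the $W_{S,\varepsilon}$ are interleaved with the sets $\{\rho<\varepsilon\}$.

Next, $X_S$ is $\kappa$-stable. For a path of consecutive edges $e=e_0<\dots<e_j=g$,
$$(\kappa_tx)_g-(\kappa_tx)_{p(e)}=t^{\operatorname{ht}e}\Big(\sum_{i<j}(t^i-t^{i+1})x_{e_i}+t^jx_{e_j}-x_{p(e)}\Big).$$
The coefficients of the $x_{e_i}$ are nonnegative and sum to $1$. So, up to a common translation and dilation, the convex hulls at the inputs of a vertex only shrink. Lemma 1 now gives the first two claims.

For the last claim, choose an arbitrary ball of $\mathbb R^n$ for the root. Together with a point of $\mathsf{CD}_{\mathbf m}(\tau)$, it determines a nested family of balls indexed by $E$. The space of these families is functorial in $\tau$, and it projects naturally onto $\mathsf{CD}_{\mathbf m}(\tau)$ with fibre $\mathbb R^n\times\mathbb R_{>0}$. Taking centres maps it naturally to $X_M$.

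Up to rescaling at each vertex, the composite to $Y_M$ is the product of the usual equivalences from disk configurations to point configurations. So the map to $X_M$ is a weak equivalence. The same construction applies compatibly to $\mathsf{ESC}_{\mathbf m}$ and $X_\varnothing$. ∎

### 4.2 Marked algebras

A *marked cdga* is a cdga $B$ with dg ideals $(J_s)_{s\in M}$, for a finite set $M$, that generate a distributive lattice under sum and intersection. Write
$$B_S=B\Big/\sum_{s\in S}J_s,\qquad J_S=\bigcap_{s\in S}J_s,\qquad J_\varnothing=B.$$
A morphism consists of a map $s\mapsto\bar s$ of index sets and a cdga map sending each $J_s$ into $J_{\bar s}$. An *equivalence* is the identity on $M$ and a quasi-isomorphism on every $B_S$.

By distributivity, $B$ has a homogeneous basis such that each $J_s$ is spanned by part of it [PP, Chapter 1, Proposition 7.1]. Checking on each basis vector shows that the Čech complex
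$$0\to J_S\to B\to\bigoplus_{s\in S}B_{\{s\}}\to\dots\to B_S\to0$$
is exact. Hence an equivalence is also a quasi-isomorphism on every $J_S$.

Our first example is $B^{\rm top}(\tau)=\mathcal A(X_\varnothing)$, with $J_s$ the forms vanishing on $X_{\{s\}}$. Forms on simplicial subsets glue and extend. So passing to vanishing ideals turns unions into intersections and intersections into sums. Thus the lattice is distributive, and $B^{\rm top}_S=\mathcal A(X_S)$.

Let $Z_S\subset Y_\varnothing$ be the submanifold where $y_s^{\ell(s)}=0$ for all $s\in S$. It is the product of $\mathbb R^n$ with the spaces $Z(\ell_S)$ of the vertices of $\tau$. Let $\mathrm{th}_s$ be the pullback along $y_s^{\ell(s)}$ of the orientation class of $(\mathbb R^{d_{\ell(s)}},\mathbb R^{d_{\ell(s)}}\setminus0)$. Lemma 4 and the Thom isomorphism give
$$H^*(J_S)\cong H^*(Y_\varnothing,Y_\varnothing\setminus Z_S)=\Big(\prod_{s\in S}\mathrm{th}_s\Big)H^*(Z_S).\tag{5}$$

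For the second example, let $F$ be a functor from a finite poset $P$ to cdgas. Let $\Gamma(P;F)$ be its Thom–Whitney homotopy limit. An element is a family
$$\xi_c\in\mathcal A(\Delta^c)\otimes F(\max c),$$
indexed by the nonempty chains $c\subset P$. We require that for $c'\subset c$, the restriction of $\xi_c$ to $\Delta^{c'}$ is the image of $\xi_{c'}$.

Polynomial forms extend from the boundary of a simplex, so restriction to a subposet is surjective. A chain in a union of upward closed subsets lies in one of them, so families on such subsets glue. As before, the kernels of restriction to the $P_{\{s\}}$ make $\Gamma(P_\varnothing;F)$ a marked cdga, with quotients $\Gamma(P_S;F)$. Define
$$\mathcal H(\mathbf T)=\bigotimes_qH^*(\mathsf{FM}_{d_q}(T_q)),\qquad B^{\rm alg}(\tau)=\Gamma(P_\varnothing;\mathcal H).$$

**Proposition 5.** *The marked cdgas $B^{\rm top}(\tau)$ and $B^{\rm alg}(\tau)$ are joined by equivalences natural in $\tau$.*

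*Proof.* We use Lurie's Seifert–van Kampen theorem [Lu, Theorem A.3.1]. It says that a space is the homotopy colimit of a diagram of open subsets if, for each point, the subcategory of subsets containing that point is weakly contractible.

For $x\in W_{S,\varepsilon}$, the poset $\{\mathbf T\in P_S:x\in U_{\mathbf T,\varepsilon}\}$ has the greatest element $(T_\varepsilon(x^q))_q$. So the restriction map
$$\mathcal A(W_{S,\varepsilon})\to\Gamma(P_S;\mathcal A(U_{-,\varepsilon}))$$
is a quasi-isomorphism. The functor $\Gamma$ commutes with filtered colimits. By Lemma 4, the natural map
$$B^{\rm top}(\tau)\to\Gamma(P_\varnothing;\operatorname{colim}\mathcal A(U_{-,\varepsilon}))$$
is therefore an equivalence. Now apply $\Gamma$ to the zigzag of Proposition 3. ∎

### 4.3 Purity

From now on, $d_q\ge2$ for $q\ge1$. Decompose $\mathcal H=\bigoplus_{\mathbf a}\mathcal H^{\mathbf a}$, where the $q$-th tensor factor of $\mathcal H^{\mathbf a}$ has degree $a_q(d_q-1)$. If $d_0=1$, take $a_0=0$. Give $\mathcal H^{\mathbf a}$ the *weight*
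$$w(\mathbf a)=a_0(d_0-1)+\sum_{q\ge1}a_qd_q,$$
and give polynomial forms weight zero. This is a multiplicative grading of $B^{\rm alg}$. It is preserved by the differential and by all tree morphisms, and the ideals $J_s$ are homogeneous.

**Lemma 6.** *For $B^{\rm alg}(\tau)$, the group $H^j(J_S)$ is concentrated in weight $j$.*

*Proof.* We vary the dimensions while keeping $\tau$ and $S$ fixed. The posets do not depend on the $d_q$. For $k\ge2$, the algebra $H^*(\mathsf{FM}_k(T))$ has the Arnold–Cohen presentation, and morphisms of hierarchies send generators to generators. So the diagram of vector spaces $H^{a(k-1)}(\mathsf{FM}_k(T))$ depends only on $a$ and the parity of $k$.

Consequently the summand $J_S^{\mathbf a}$, graded by the degree of polynomial forms, is unchanged when the $d_q\geq2$ are replaced by larger integers of the same parities. If $d_0=1$, we leave it fixed.

Suppose that $J_S^{\mathbf a}$ has nonzero cohomology in form degree $k$. The total degree of this cohomology is $w(\mathbf a)+D$, where
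$$D=k-\sum_{q\ge1}a_q$$
does not depend on the dimensions. We must show that $D=0$.

By Proposition 5, (5) and (1), the total degree is a sum of at most $2|E|$ terms. Each term is either $d_q$ with $q\ge1$, or $m_q-1=(d_0-1)+d_1+\dots+d_q$. Also $0\le a_q\le|E|$. So for every allowed choice of dimensions there are integers $b_q$ with
$$D=b_0(d_0-1)+\sum_{q\ge1}b_qd_q,\qquad|b_q|\le2|E|.$$
Choose each nonzero number in the list $d_0-1,d_1,\dots,d_r$ larger than $|D|$ plus $2|E|$ times the sum of the preceding ones. The equation then forces every term on the right to vanish. Hence $D=0$. ∎

## 5. Proof of Theorem B

### 5.1 From weights to a Gysin complex

For a marked cdga $B$, take exterior variables $\theta_s$ of degree $-1$ with $d\theta_s=1$. Put
$$K(B)=\bigoplus_{S\subset M}\theta_SJ_S\subset\Lambda(\theta_s)_{s\in M}\otimes B.$$
This is a sub-cdga. It is functorial by $\theta_s\mapsto\theta_{\bar s}$.

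The projection $K(B)\to B_M$, which kills the summands with $S\ne\varnothing$, is a quasi-isomorphism of cdgas. To see this, use a basis adapted to the ideals. For the differential $\sum\partial/\partial\theta_s$, a basis vector $b$ contributes the exterior algebra on $\{s:b\in J_s\}$. This is acyclic unless that set is empty, and the remaining vectors form a basis of $B_M$.

Filter $K(B)$ by $F_p=\bigoplus_{|S|\le p}\theta_SJ_S$. The first page of the spectral sequence is the cdga
$$\mathcal E(B)=\Big(\bigoplus_S\theta_SH^*(J_S),\ \sum_s\partial/\partial\theta_s\Big).$$
An equivalence of marked cdgas induces an isomorphism on $\mathcal E$, and hence a quasi-isomorphism on $K$.

Now let $K=K(B^{\rm alg}(\tau))$, with each $\theta_s$ of weight zero. Let $K_j$ be the part where weight minus degree equals $j$. By Lemma 6, the homology of $\operatorname{gr}_pK$ is concentrated in $j=p$. Define a sub-cdga $K'\subset K$ by
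$$K'_j=\{x\in F_jK_j:dx\in F_{j-1}K_{j-1}\}.$$
Sending $x\in K'_j$ to its class in $H_j(\operatorname{gr}_jK)$ defines a filtered cdga map $K'\to\mathcal E(B^{\rm alg})$.

For the induced filtration, $\operatorname{gr}_pK'$ is zero in degrees $j<p$. In degree $p$ it consists of the cycles of $\operatorname{gr}_pK$, and in degrees $j>p$ it is all of $\operatorname{gr}_pK$. Thus both $K'\to K$ and $K'\to\mathcal E(B^{\rm alg})$ are quasi-isomorphisms on each graded piece. The filtrations are finite, so both are quasi-isomorphisms.

We have obtained natural quasi-isomorphisms
$$\mathcal A(X_M)\leftarrow K(B^{\rm top})\simeq K(B^{\rm alg})\leftarrow K'\to\mathcal E(B^{\rm alg})\cong\mathcal E(B^{\rm top}).\tag{6}$$
Their $F_0$ parts join $\mathcal A(X_\varnothing)$ to the summand $S=\varnothing$. By Lemma 4, it remains to identify $\mathcal E(B^{\rm top})$ with $G_{\mathbf m}$.

### 5.2 Product and differential

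Put $\eta_s=\theta_s\mathrm{th}_s$. By (5),
$$\mathcal E(B^{\rm top}(\tau))=\bigoplus_S\eta_SH^*(Z_S).$$
The product is induced by relative cup products, so it is the product of §1.3.

The pairs $(Y_\varnothing,Z_S)$ are products over the vertices, apart from the factor $\mathbb R^n$. By Künneth, the inclusions of the vertices identify $\mathcal E(B^{\rm top}(\tau))$ with $\bigotimes_v\mathcal E(B^{\rm top}(v))$. This functor therefore comes from a Hopf cooperad.

The part $\partial/\partial\theta_s$ of the differential enlarges the support from $Z_{S\cup\{s\}}$ to $Z_S$. So it is the Gysin map of this inclusion, which is linear over $H^*(Z_S)$. Put $q=\ell(s)$. The Gysin image of $1$ is pulled back from $H^{d_q}(\mathbb R^{d_q})=0$, so it vanishes.

If $i$ is a sibling of $s$ with $\ell_S(i)<q$, then
$$x_s-x_i:Z_S\to\mathbb R^{m_q}\setminus0$$
is transverse to $\mathbb R^{m_{q-1}}\setminus0$, with preimage $Z_{S\cup\{s\}}$. The Gysin map of $S^{m_{q-1}-1}\subset S^{m_q-1}$ sends the standard generator to the standard generator, up to a sign. We orient $\mathbb R^{d_q}$ so that this sign is $+$. Pulling back gives (2).

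### 5.3 Cocomposition

Let $\phi:\sigma\to\tau$ with $\sigma$ a corolla. Consider a monomial $\eta_S\prod\omega^q_{ij}$, where $\ell_S(i),\ell_S(j)\le q$ for each factor. If $s\mapsto\bar s$ is not injective on $S$, its image vanishes because $\theta_{\bar s}^2=0$. So assume the map is injective, with image $\bar S$.

First we check that $\omega^q_{\hat\imath\hat\jmath}$ is defined on $Z_{\bar S}(\tau)$. Suppose that $\ell_{\bar S}(\hat\imath)>q$. Then $i\in S$, $\ell(\hat\imath)=\ell(i)=q+1$, and $\bar\imath<\hat\imath$. Hence $\bar\imath<\phi(j)$ as well, so $\ell(j)\ge q+1$. This forces $j\in S$ and $\bar\jmath=\bar\imath$, contradicting injectivity. The same argument applies to $\hat\jmath$.

By excision, the class $\prod\mathrm{th}_s\prod\omega^q_{ij}$ can be computed on a neighbourhood of $Z_S(\sigma)$. Take the neighbourhood where, for each factor, the projection of $x_j-x_i$ to $\mathbb R^{m_q}$ is nonzero. This projection extends the class $\omega^q_{ij}$.

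Choose a compact deformation retract $C$ of the semi-algebraic set $Z_{\bar S}(\tau)$. Let $N$ be the product of $C$ with small closed disks in the normal coordinates $y_{\bar s}^{\ell(s)}$, $s\in S$. Choose the disks small enough that $N\subset Y_\varnothing(\tau)$ and that the relevant projections of $y_{\hat\jmath}-y_{\hat\imath}$ do not vanish on $N$. Let $\partial_{\bar s}N$ be the part where the coordinate indexed by $\bar s$ lies on the boundary of its disk. Restriction to $(N,\bigcup\partial_{\bar s}N)$ is an isomorphism on the group (5) for $\bar S$.

For small $t$, the map $\kappa_t$ sends $N$ into $X_\varnothing(\tau)$ and $\partial_{\bar s}N$ into $X_{\{\bar s\}}(\tau)$. As a map of pairs into $(Y_\varnothing,Y_\varnothing\setminus Z_{\bar S})$, it is homotopic to the inclusion. So we may compute the image of our class after applying $\kappa_t$. As $t\to0$, uniformly on $N$,
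$$t^{-\operatorname{ht}\bar s}\,(x^{\ell(s)}_{\phi(s)}-x^{\ell(s)}_o)\circ\kappa_t\to y^{\ell(s)}_{\bar s},\qquad t^{-\operatorname{ht}\hat\imath}\,(x_{\phi(j)}-x_{\phi(i)})\circ\kappa_t\to y_{\hat\jmath}-y_{\hat\imath}.$$
For small $t$, therefore, $N$ maps into the chosen neighbourhood of $Z_S(\sigma)$. Straight-line homotopies then identify the pullback of $\mathrm{th}_s$ with $\mathrm{th}_{\bar s}$, and that of $\omega^q_{ij}$ with $\omega^q_{\hat\imath\hat\jmath}$. This is (3).

Thus the formulas of §1.3 describe the Hopf cooperad $\mathcal E(B^{\rm top})$. In particular they are well defined, and (6) proves Theorem B. ∎

## 6. Proof of Theorem C

Let $G=G_{(m,n)}$ with $m\ge2$. Call a factor $a_{ij}$ *mixed* if $i$ or $j$ is aerial. The relations of §1.3 give a direct sum
$$G(\tau)=G_0\oplus N,$$
where $G_0$ is spanned by the monomials without mixed factors and $N$ by the others. Here $G_0$ is a subalgebra of cocycles and $N$ is an ideal. Define an algebra map
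$$\pi:G(\tau)\to G_0\to H^*(G(\tau)).$$

**Naturality.** By (3), every tree morphism preserves $G_0$. Let $a_{is}$ be mixed, with $s$ aerial. If its image is not mixed, then $\hat\imath,\hat s$ are terrestrial siblings, and the aerial edge $\phi(s)$ lies above $\hat s$. This cannot happen in a tame tree. So $\pi$ is natural on tame trees.

Since $\pi$ is a tensor product over vertices, the remaining checks can be made on corollas.

**Compatibility with the differential.** Order the inputs with the terrestrial ones first. By (1), $G$ is generated as a $G_0$-module by the monomials
$$\xi=\eta_S\,a_{i_1s_1}\cdots a_{i_ks_k},\qquad s_1<\dots<s_k\text{ in }S,\quad i_j<s_j.$$
If $k\le1$, then $\partial\xi\in G_0$, so $\pi\partial\xi=[\partial\xi]=0$.

Suppose $k\ge2$, and fix $s\in S$. In the graph with edges $i_js_j$, the vertex $s$ has at most one smaller neighbour, and hence at most one terrestrial neighbour. The Arnold relations rewrite $\xi$ as a sum of monomials in which at most one $a$-factor involves $s$. Each new factor not involving $s$ joins two neighbours of $s$, so it is mixed. By (2), every term of $\partial_s\xi$ retains $k-1\ge1$ mixed factors. Hence $\pi\partial\xi=0$ again.

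**Quasi-isomorphism.** On cohomology, $\pi$ fixes every class represented in $G_0$. It suffices to show that all classes are of this kind. We have
$$\mathsf{CD}_{mn}(k,l)\simeq\operatorname{Conf}_k(\mathbb R^m)\times\operatorname{Conf}_l(\mathbb R^n\setminus\mathbb R^m).$$
By the Fadell–Neuwirth fibrations and Leray–Hirsch, its cohomology is generated by classes pulled back along maps that forget all but one or two disks. These maps are compositions with nullary operations. So by Theorem B, the same generation statement holds for $H^*(G)$. In total arity at most two, (4) shows that every cocycle lies in $G_0$. Since tree morphisms preserve $G_0$, every class is represented in $G_0$.

Thus $\pi$ is a natural quasi-isomorphism on tame trees, and Theorem B completes the proof. ∎
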